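\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\OH}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ZZ}{\mathbb Z}
\numberwithin{equation}{section}

\title[Dimension-free boundedness]{On dimension-free boundedness of varieties isogenous to a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the quotient of a product of curves of genus at least two by a free diagonal action of a finite group. We prove that the genera of the curves in the minimal realization are bounded in terms of $\chi(\OH_X)$ alone, whatever the dimension of $X$ and whatever the kernels of the actions on the factors. The proof reduces the statement to the restricted Burnside problem. The optimal bound is at least doubly exponential in $|\chi(\OH_X)|$, and for fixed $|\chi(\OH_X)|$ there are $2^{\Theta(n^2)}$ families in dimension $n$. We extend the boundedness theorem to all canonically polarized manifolds whose tangent bundle is a sum of bundles of rank at most three. For actions permuting the curves the genera are unbounded, but $X$ is always commensurable with a product of curves whose holomorphic Euler characteristic divides $\chi(\OH_X)$.
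\end{abstract}

\maketitle

\section*{Introduction}

Following Catanese \cite{Cat00}, we call a variety \textit{isogenous to a product of curves} if it has the form
\[
X=(C_1\times\ldots\times C_n)/G,
\]
with smooth projective curves $C_i$ of genus at least two and a finite group $G$ acting freely. The surfaces of this kind with $\chi(\OH_X)=1$ are known, see \cite{BCG08,CP09,Pen11} and the references there. Frapporti and Glei\ss ner \cite{FG16} asked whether a classification for a fixed value of $\chi(\OH_X)$ remains possible when the dimension grows.

The group $G$ permutes the factors, and one distinguishes two cases:
\begin{itemize}
\item \textit{Unmixed}: every factor is preserved by $G$.
\item \textit{Mixed}: some element of $G$ moves a factor.
\end{itemize}
We write $H_i$ for the group of automorphisms of $C_i$ induced by the stabilizer of the $i$-th factor. An unmixed realization is \textit{minimal} if $G$ acts faithfully on the product of any $n-1$ factors. This can always be arranged.

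It is shown in \cite{FG16} that unmixed threefolds with given $\chi(\OH_X)$ form finitely many families. Those with $\chi(\OH_X)=-1$ are listed there under the hypothesis that $G$ acts faithfully on each curve. Mixed threefolds are treated in \cite{Gle17}, rigid varieties with non-faithful actions in \cite{FGR25}, and higher-dimensional examples with small invariants are sought in \cite{DT25}. Without faithfulness, the available estimates come from Hurwitz' theorem and lose a constant for each curve. They give $|G|\leq 84^6\chi(\OH_X)^2$ for threefolds \cite{FG16}, and in general a bound for the genera which is exponential in $n$ (see Remark \ref{fixeddim}). So one might expect new curves to appear in each dimension.

We show that this does not happen. Our approach is to bound the \textit{exponent} of $H_i$ instead of its order. Integrality of Euler characteristics of equivariant sheaves bounds the ramification of $C_i\to C_i/H_i$ and the number of generators of $H_i$. The group $H_i$ also acts on a quotient of the product of the remaining curves, and the holomorphic Lefschetz formula forces a bounded power of each element of prime power order to have a fixed point there. This bounds the exponent, and Zelmanov's solution of the restricted Burnside problem applies.

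Our main result is the following.

\begin{theorem}\label{main}
For each $k\geq1$ there is a number $\gamma(k)$ with the following property. Let $X=(C_1\times\ldots\times C_n)/G$ be the minimal realization of an unmixed variety isogenous to a product of curves, of arbitrary dimension $n$, with $|\chi(\OH_X)|=k$. Then
\[
g(C_i)\leq\gamma(k)\qquad\text{for all } 1\leq i\leq n.
\]
Every such number satisfies $\gamma(k)>3^{2k(4^{k+1}-1)}$.
\end{theorem}

Thus finitely many topological types of group actions on curves suffice to build all unmixed varieties with given $\chi(\OH_X)$, in all dimensions together. For $\chi(\OH_X)=\pm1$ there is a largest genus, and it exceeds $3^{30}$. Our upper bound is far larger than the lower one, and we do not determine the true growth of $\gamma(k)$.

\begin{corollary}\label{cor}
Fix $k\geq1$ and consider the unmixed varieties $X$ isogenous to a product of curves with $|\chi(\OH_X)|=k$, in their minimal realizations.
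\begin{itemize}
\item[i)] The number $f_k(n)$ of their deformation types in dimension $n$ satisfies
\[
2^{\,n^2-O(n\log n)}\leq f_k(n)\leq 2^{\,O(n^2)},
\]
with implied constants depending only on $k$.
\item[ii)] The Beauville manifolds among them, i.e.\ those for which each $C_i\to C_i/H_i$ is a cover of $\mathbb P^1$ with three branch points, are all defined over one number field.
\item[iii)] If $k=1$, then $|G|$ has no prime divisors other than $2,3,5,7$.
\end{itemize}
\end{corollary}

Theorem \ref{main} fails for mixed actions (Remark \ref{mixedex}), but an optimal statement holds up to commensurability. Let $T=[g';m_1,\ldots,m_r]$ be the \textit{type} of a Galois cover of curves, that is, the genus of the base and the branching indices. Put
\[
\Theta(T):=2g'-2+\sum_{j=1}^r\Big(1-\frac1{m_j}\Big),\qquad \ell(T):=\lcm(m_1,\ldots,m_r),
\]
with $\ell(T)=1$ if $r=0$. Let $\nu(T)$ be the numerator of $\ell(T)\Theta(T)/2$ in lowest terms.

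\begin{theorem}\label{comm}
Let $X=(C_1\times\ldots\times C_n)/G$ be isogenous to a product of curves, mixed or unmixed, and let $T_i$ be the type of $C_i\to C_i/H_i$. Then
\[
\nu(T_1)\cdots\nu(T_n)\quad\text{divides}\quad\chi(\OH_X).
\]
Moreover, $X$ has a finite \'etale cover in common with a product of curves $Y$ such that $\chi(\OH_Y)$ divides $\chi(\OH_X)$.

In particular, if $\chi(\OH_X)=\pm1$, then $Y$ is a product of curves of genus two, and each $T_i$ appears in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|l}
$g'$ & $(m_1,\ldots,m_r)$\\ \hline
$0$ & $(2,3,7)$, $(2,3,8)$, $(2,3,9)$, $(2,3,10)$, $(2,3,12)$, $(2,3,18)$,\\
    & $(2,4,5)$, $(2,4,6)$, $(2,4,8)$, $(2,4,12)$, $(2,5,5)$, $(2,5,10)$,\\
    & $(2,6,6)$, $(2,8,8)$, $(3,3,4)$, $(3,3,5)$, $(3,3,6)$, $(3,3,9)$,\\
    & $(3,4,4)$, $(3,6,6)$, $(4,4,4)$, $(5,5,5)$,\\
    & $(2^3,3)$, $(2^3,4)$, $(2^3,6)$, $(2^2,3^2)$, $(2^2,4^2)$, $(3^4)$, $(2^5)$, $(2^6)$\\ \hline
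$1$ & $(2)$, $(3)$, $(2^2)$\\ \hline
$2$ & no branch points
\end{tabular}
\medskip
\caption{The $34$ types with $\nu(T)=1$.}\label{tab}
\end{table}

In the table, exponents indicate repeated entries. The condition is a necessary one; we do not claim that each type is realized.

The method is not confined to curves. Combined with known boundedness theorems in a fixed dimension and with volume estimates for arithmetic groups, it gives a result in which no product structure is assumed in advance.

\begin{theorem}\label{split}
Let $X$ be a projective manifold with ample canonical class and put $k:=|\chi(\OH_X)|$. Assume one of the following.
\begin{itemize}
\item[a)] The tangent bundle $T_X$ is a direct sum of holomorphic subbundles of rank at most three.
\item[b)] The universal cover of $X$ is a bounded symmetric domain. Its irreducible factors are permuted by $\pi_1(X)$ with orbits of length at most $r$, and those which are balls have dimension at most $r$.
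\end{itemize}
Then $X$ has a finite \'etale Galois cover $S_1\times\ldots\times S_n$ whose factors belong to a finite set of deformation types. This set depends only on $k$ in case a), and only on $k$ and $r$ in case b).
\end{theorem}

For irreducible arithmetic lattices, finiteness independent of the dimension is due to Borel and Prasad \cite{BP89} and, for the polydisc, to D\v zambi\'c \cite{Dza15}. We use their results. What is new in case b) is the control of reducible lattices with arbitrarily many factors.

We work over $\mathbb C$. Manifolds are connected, and $\ZZ_m$ is the cyclic group of order $m$.

Here is the plan of the paper.

Section \ref{basics} fixes the notation for diagonal quotients of products.

Section \ref{actions} attaches numerical invariants to a finite group action and computes them for curves.

In Section \ref{diagonal} we prove the two divisibility statements on which everything rests, and deduce Theorem \ref{comm}.

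Section \ref{bounds} contains the upper and lower bounds which make up Theorem \ref{main} and Corollary \ref{cor}.

Section \ref{higher} treats factors of higher dimension and ends with the proof of Theorem \ref{split}.

\section{Basics on Quotients of Products}\label{basics}

\begin{definition}
A \textit{diagonal realization} of a projective manifold $X$ is a presentation
\[
X=(S_1\times\ldots\times S_n)/G,
\]
where the $S_i$ are projective manifolds of positive dimension and $G\leq\Aut(S_1)\times\ldots\times\Aut(S_n)$ is finite and acts freely. We denote the image and the kernel of $G\to\Aut(S_i)$ by $H_i$ and $K_i$. The realization is \textit{minimal} if $G\to\prod_{j\neq i}H_j$ is injective for each $i$.
\end{definition}

A $G$-equivariant coherent sheaf on the product descends to $X$. By Riemann--Roch, its Euler characteristic is $|G|$ times that of the descended sheaf. In particular
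\begin{equation}\label{chi}
\chi(\OH_X)=\frac1{|G|}\prod_{i=1}^n\chi(\OH_{S_i}).
\end{equation}
These facts use only freeness, so they hold for mixed actions too.

\begin{lemma}\label{minimal}
Every diagonal realization can be made minimal by replacing each $S_i$ with a finite \'etale quotient.
\end{lemma}

\begin{proof}
The normal subgroup $N_i:=\bigcap_{j\neq i}K_j$ acts freely on $S_i$. Replace $S_i$ by $S_i/N_i$ and $G$ by $G/(N_1\times\ldots\times N_n)$. If $g\in G$ acts trivially on $S_j/N_j$ for all $j\neq i$, then after multiplication by an element of $\prod_{j\neq i}N_j$ it lies in $N_i$.
\end{proof}

\begin{remark}\label{unique}
Suppose that the factors are curves $C_i$, so that $\pi_1(X)$ acts on a polydisc. In a minimal realization, $\pi_1(C_i)$ is the group of all elements of $\pi_1(X)$ which change only the $i$-th coordinate. Hence the minimal realization is unique, and every product of curves which is an \'etale cover of $X$ covers $C_1\times\ldots\times C_n$ factor by factor.
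\end{remark}

We need the solution of the restricted Burnside problem, which combines the reduction of Hall and Higman, the classification of finite simple groups and the work of Zelmanov.

\begin{theorem}[{\cite{HH56,Zel90,Zel91}}]\label{burnside}
For all positive integers $a,e$ there is a number $R(a,e)$ which bounds the order of every finite group with $a$ generators and exponent dividing $e$.
\end{theorem}

\section{Group Actions and Euler Characteristics}\label{actions}

In this section $H$ is a finite group of automorphisms of a projective manifold $S$ with $\chi(\OH_S)\neq0$. We first define the invariants of the action and recall a fixed point criterion. Then we specialize to curves.

\subsection{The index of an action}

\begin{definition}
The \textit{index} $\delta(S,H)$ is the greatest common divisor of the integers $\chi(S,\mathcal F)$, where $\mathcal F$ runs through the $H$-equivariant coherent sheaves on $S$. We set
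\[
d(S,H):=\frac{|H|}{\delta(S,H)},\qquad \nu(S,H):=\frac{|\chi(\OH_S)|}{\delta(S,H)}.
\]
\end{definition}

This is an equivariant analogue of the indices studied in \cite{ELW15}.

\begin{lemma}\label{stab}
The numbers $d=d(S,H)$ and $\nu=\nu(S,H)$ are positive integers with $\nu/d=|\chi(\OH_S)|/|H|$. The order of the stabilizer of each point of $S$ divides $d$.
\end{lemma}

\begin{proof}
The sheaf $\OH_S$ and the structure sheaf of each orbit are equivariant. So $\delta(S,H)$ divides $\chi(\OH_S)$ and the length of each orbit.
\end{proof}

That an Euler characteristic which is not highly divisible forces fixed points is a classical principle, see \cite{Bro74} and, for coherent cohomology, \cite{Hau19}. We use it in the following form.

\begin{lemma}\label{lefschetz}
Let a cyclic group $Z$ of prime power order act on a projective manifold $W$, and let $Z'\leq Z$ be the largest stabilizer of a point. Then $[Z:Z']$ divides $\chi(W,\mathcal E)$ for every $Z$-equivariant coherent sheaf $\mathcal E$.
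\end{lemma}

\begin{proof}
The subgroups of $Z$ form a chain, so the elements of $Z\setminus Z'$ have no fixed points. Let $\psi$ be the character of the virtual representation $\sum_q(-1)^qH^q(W,\mathcal E)$. The holomorphic Lefschetz formula \cite{AB68}, applied to an equivariant locally free resolution of $\mathcal E$, shows that $\psi$ vanishes outside $Z'$. Therefore the multiplicity $\langle\psi,\lambda\rangle\in\ZZ$ of an irreducible character $\lambda$ of $Z$ depends only on $\lambda|_{Z'}$. Each irreducible character of $Z'$ has $[Z:Z']$ extensions to $Z$. So this number divides $\sum_\lambda\langle\psi,\lambda\rangle=\psi(1)=\chi(W,\mathcal E)$.
\end{proof}

\subsection{Actions on curves}

Let $C$ be a curve of genus $g\geq2$, and let $C\to C/H$ have type $T=[g';m_1,\ldots,m_r]$. Hurwitz' formula reads $2g-2=|H|\,\Theta(T)$, and it is classical that $\Theta(T)\geq1/42$.

\begin{lemma}\label{curve}
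Write $\ell=\ell(T)$ and $\Theta=\Theta(T)$.
\begin{itemize}
\item[i)] There is an $H$-invariant divisor of degree $|H|/\ell$, and $\delta(C,H)=\gcd\big(g-1,|H|/\ell\big)$.
\item[ii)] We have $\nu(C,H)=\nu(T)$. The number $d(C,H)$ equals $\ell$ if $\ell\Theta$ is even, and $2\ell$ if $\ell\Theta$ is odd.
\item[iii)] We have $\Theta\leq2\nu(T)$ and $d(C,H)\leq84\,\nu(T)$.
\item[iv)] The group $H$ is generated by at most $2\Theta+4$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
i) The lengths of the orbits are $|H|$ and the numbers $|H|/m_j$. Their greatest common divisor is $|H|/\ell$. Thus the degrees of invariant divisors are exactly the multiples of $|H|/\ell$, and $\delta(C,H)$ divides $\gcd(g-1,|H|/\ell)$.

Conversely, the length of an equivariant torsion sheaf is a multiple of $|H|/\ell$. An equivariant vector bundle $\mathcal F$ has $\chi(\mathcal F)=\deg\det\mathcal F+(1-g)\operatorname{rk}\mathcal F$. By Hilbert's Theorem 90, $\det\mathcal F$ has a nonzero invariant rational section, whose divisor is invariant.

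ii) This follows from i) and $g-1=(|H|/\ell)\cdot(\ell\Theta/2)$.

iii) By Lemma \ref{stab} and Hurwitz' formula, $\Theta=2\nu(T)/d(C,H)$.

iv) The group $H$ is a quotient of the orbifold fundamental group of $C/H$, which has $2g'+r$ generators. Moreover $\Theta\geq2g'-2+r/2$.
\end{proof}

\section{Divisibility Properties of Free Actions on Products}\label{diagonal}

Let $X=(S_1\times\ldots\times S_n)/G$ be a diagonal realization with $\chi(\OH_X)\neq0$. We write $\delta_i,d_i,\nu_i$ for the invariants of $(S_i,H_i)$. The first observation is that $\chi(\OH_X)$ factors into integers, one for each $S_i$ and one more.

\begin{proposition}\label{factor}
The number $u:=\delta_1\cdots\delta_n/|G|$ is a positive integer, and
\[
|\chi(\OH_X)|=u\cdot\nu_1\cdots\nu_n.
\]
In particular $|\chi(\OH_{S_i})|/|H_i|\leq|\chi(\OH_X)|$ for all $i$.
\end{proposition}

\begin{proof}
Choose an $H_i$-equivariant sheaf $\mathcal F_i$ on each $S_i$. The sheaf $\mathcal F_1\boxtimes\ldots\boxtimes\mathcal F_n$ is $G$-equivariant, so $|G|$ divides $\prod_i\chi(\mathcal F_i)$. The greatest common divisor of these products is $\delta_1\cdots\delta_n$. The formula now follows from \eqref{chi}, and the inequality from Lemma \ref{stab}.
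\end{proof}

The next statement is the key step. The factors other than $S_i$ enter through a least common multiple rather than a product, so their number plays no role.

\begin{theorem}\label{exponent}
If the realization is minimal, then the exponent of $H_i$ divides
\[
u\cdot d_i\cdot\lcm\{d_j\mid j\neq i\}.
\]
\end{theorem}

\begin{proof}
For $n=1$ the group is trivial. Let $n\geq2$, take $i=1$ and put $e:=\lcm(d_2,\ldots,d_n)$. The group $K_1$ acts trivially on $S_1$, hence freely on $M:=S_2\times\ldots\times S_n$. So $H_1=G/K_1$ acts on the projective manifold $W:=M/K_1$.

Choose $H_j$-equivariant sheaves $\mathcal F_j$ on $S_j$ for $j\geq2$. Their exterior product descends to an $H_1$-equivariant sheaf on $W$ with Euler characteristic $\prod_{j\geq2}\chi(\mathcal F_j)/|K_1|$. The greatest common divisor of these integers is
\begin{equation}\label{gcd}
\frac{\delta_2\cdots\delta_n}{|K_1|}=\frac{u\,|G|}{\delta_1\,|K_1|}=\frac{u\,|H_1|}{\delta_1}=u\,d_1 .
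\end{equation}

Let $Z\leq H_1$ be cyclic of prime power order, and let $Z'=\langle z\rangle$ be the largest stabilizer in $Z$ of a point of $W$. By Lemma \ref{lefschetz} and \eqref{gcd}, the index $[Z:Z']$ divides $ud_1$.

Since $z$ fixes a point of $W$, some lift $g\in G$ of $z$ fixes a point of $M$. Thus, for each $j\geq2$, the image of $g$ in $H_j$ fixes a point of $S_j$. Its order divides $d_j$ by Lemma \ref{stab}. Hence $g^e$ acts trivially on $M$, and minimality gives $g^e=1$. So $|Z'|$ divides $e$, and $|Z|$ divides $ud_1e$. The exponent of $H_1$ is the least common multiple of the orders of the subgroups $Z$.
\end{proof}

For curves, the divisibility in Proposition \ref{factor} survives when the factors are permuted.

\begin{proof}[Proof of Theorem \ref{comm}]
Put $g_i:=g(C_i)$, $a_i:=|H_i|/\ell(T_i)$ and $\delta_i:=\gcd(g_i-1,a_i)$. These numbers are constant along each orbit of $G$ on the set of factors.

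For each such orbit $O$ choose $i\in O$ and an $H_i$-invariant divisor of degree $a_i$ on $C_i$. Its pull-back to the product is invariant under the stabilizer $G_i$ of the $i$-th factor. Summing its translates over $G/G_i$, we get a $G$-invariant divisor $A_O$. It is a sum of pull-backs of divisors of degree $a_j$ on the curves $C_j$, $j\in O$. For any integers $t_O$ the sheaf $\OH(\sum_O t_OA_O)$ is $G$-equivariant, and so
\[
|G|\quad\text{divides}\quad\prod_O\prod_{j\in O}\big(t_Oa_j+1-g_j\big).
\]
Given a prime $p$, we can choose $t_O\in\{0,1\}$ such that $t_Oa_j+1-g_j$ has the same $p$-adic valuation as $\delta_j$ for $j\in O$. Therefore $|G|$ divides $\delta_1\cdots\delta_n$. By Lemma \ref{curve} we have $g_i-1=\delta_i\,\nu(T_i)$, and \eqref{chi} shows that $\prod_i\nu(T_i)$ divides $\chi(\OH_X)$.

Let $\mathbb T_i\supset\pi_1(C_i)$ be the Fuchsian group of the orbifold $C_i/H_i$. By the theorem of Edmonds, Ewing and Kulkarni \cite{EEK82}, a cocompact Fuchsian group of type $T$ has a torsion-free subgroup of index $\ell(T)$ if $\ell(T)\Theta(T)$ is even, and one of index $2\ell(T)$ otherwise. Such a subgroup of $\mathbb T_i$ uniformizes a curve $D_i$ of genus $\nu(T_i)+1$, which has a finite \'etale cover in common with $C_i$. We take $Y:=D_1\times\ldots\times D_n$.

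Finally, $\nu(T)=1$ means $\ell\Theta\in\{1,2\}$. For $g'\geq1$ this leaves the last two rows of Table \ref{tab}. Let $g'=0$ and $m_1\leq\ldots\leq m_r$. From $m_r\leq\ell$ we get
\[
m_r\Big(r-2-\sum_{j<r}\frac1{m_j}\Big)\leq3 .
\]
Together with $\Theta>0$ this gives $3\leq r\leq6$, and $m_r\leq18,6,3,2$ for $r=3,4,5,6$ respectively. Evaluating $\ell\Theta$ on the solutions of the inequality yields the table.
\end{proof}

\section{Bounds, Examples and the Number of Families}\label{bounds}

In this section all factors are curves of genus at least two. We begin with the upper bounds, then construct the examples, and finally assemble the proofs of the results stated in the introduction.

\begin{proposition}\label{upper}
Let $X=(C_1\times\ldots\times C_n)/G$ be a minimal diagonal realization with $|\chi(\OH_X)|=k$. Then each $H_i$ is generated by $4k+4$ elements and has exponent dividing $e_k:=((84k)!)^3$. Consequently
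\[
g(C_i)\leq1+k\cdot R(4k+4,e_k).
\]
\end{proposition}

\begin{proof}
Proposition \ref{factor} gives $u\leq k$ and $\nu_j\leq k$ for all $j$. By Lemma \ref{curve} we have $\Theta(T_j)\leq2k$ and $d_j\leq84k$, and $H_j$ is generated by $4k+4$ elements. Each of the three factors in Theorem \ref{exponent} therefore divides $(84k)!$. We conclude by Theorem \ref{burnside} and Hurwitz' formula.
\end{proof}

\begin{remark}\label{fixeddim}
For comparison we record the bound in a fixed dimension. The index of $G$ in $H_1\times\ldots\times H_n$ is
\[
I=u\,d_1\cdots d_n\leq84^nk .
\]
By minimality $|H_i|$ divides $I$, so $|G|\leq I^{n-1}\leq(84^nk)^{n-1}$. For $n=3$ this is the bound of \cite{FG16}, where the question of a substantial improvement is raised. The exponent of $k$ cannot be lowered. Indeed, let $C$ be an \'etale $\ZZ_k$-cover of a curve of genus two, and let $G\leq\ZZ_k^n$ be the kernel of the sum. Then $C^n/G$ is a minimal realization with $|\chi|=k$ and $|G|=k^{n-1}$. The dependence on $n$, on the other hand, improves to $|G|\leq R(4k+4,e_k)^{n-1}$ by Proposition \ref{upper}.
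\end{remark}

\begin{proposition}\label{large}
For each $k\geq1$ there is a minimal diagonal realization with $|\chi(\OH_X)|=k$ in which one curve has genus greater than $3^{2k(4^{k+1}-1)}$.
\end{proposition}

\begin{proof}
Let $B$ be a curve of genus $k+1$ and $\pi:=\pi_1(B)$. There are $4^{k+1}-1$ nontrivial characters $\epsilon\colon\pi\to\{\pm1\}$. For each of them, the module $\mathbb F_3(\epsilon)$ has no cohomology in degrees $0$ and $2$, so $H^1(\pi,\mathbb F_3(\epsilon))$ has dimension $2k$. Cocycles $c_1,\ldots,c_{2k}$ representing a basis give homomorphisms
\[
(c_j,\epsilon)\colon\pi\longrightarrow\mathbb F_3\rtimes\{\pm1\}=\mathfrak S_3 .
\]
Altogether we obtain $s:=2k(4^{k+1}-1)$ homomorphisms. Let $G\leq\mathfrak S_3^{\,s}$ be the image of their product.

The restriction $H^1(\pi,\mathbb F_3(\epsilon))\to\mathrm{Hom}(\ker\epsilon,\mathbb F_3)$ is injective, because $\ker\epsilon$ has index prime to three. Hence $G$ surjects onto $\mathbb F_3(\epsilon)^{2k}\rtimes\{\pm1\}$. It thus has at least $2k$ chief factors of order three on which $\pi$ acts through $\epsilon$. These modules are not isomorphic for different $\epsilon$, so $|G|\geq3^s$ by the Jordan--H\"older theorem.

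Let $C\to B$ be the \'etale cover with group $G$. Let $D$ be the genus two curve $y^2=x^6+1$. The automorphisms $(x,y)\mapsto(\zeta_3x,y)$ and $(x,y)\mapsto(1/x,y/x^3)$ define a faithful action of $\mathfrak S_3$ on $D$. The group $G$ acts freely on $C$ and faithfully on $D^s$. So $X:=(C\times D^s)/G$ is a minimal realization, with $|\chi(\OH_X)|=k$ and $g(C)=1+k|G|$.
\end{proof}

\begin{remark}\label{mixedex}
Let $C$ be an \'etale $\ZZ_m$-cover of a curve of genus two, let $D$ have genus two, and let $\ZZ_m$ permute the factors of $D^m$ cyclically. The mixed variety $X=(C\times D^m)/\ZZ_m$ has $\chi(\OH_X)=\pm1$, while $g(C)=m+1$. As in Remark \ref{unique}, every product of curves which is an \'etale cover of $X$ has a factor covering $C$. So Theorem \ref{main} does not extend to all mixed actions, and the bound on the orbits in Theorem \ref{split} b) is needed.
\end{remark}

\begin{proposition}\label{many}
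For fixed $k\geq1$, the unmixed $n$-dimensional varieties isogenous to a product of curves with $|\chi(\OH_X)|=k$ have at least $2^{\,n^2-O(n\log n)}$ pairwise non-isomorphic fundamental groups.
\end{proposition}

\begin{proof}
Let $n\geq2$, $a:=\lfloor n/2\rfloor$ and $b:=n-a$. Choose torsion-free Fuchsian groups $\Pi_1$ of genus $k+1$ and $\Pi_2,\ldots,\Pi_a$ of genus two. Let $\Pi_{a+1},\ldots,\Pi_n$ be copies of a Fuchsian group $\mathbb T$ of type $[0;2^6]$. There is exactly one homomorphism $\epsilon\colon\mathbb T\to\ZZ_2$ with torsion-free kernel. Put $V:=\bigoplus_{i\leq a}\mathrm{Hom}(\Pi_i,\ZZ_2)$. For a tuple $\alpha=(\alpha_1,\ldots,\alpha_b)$ of nonzero elements of $V$, define
\[
\Gamma_\alpha:=\big\{(x,t)\in(\Pi_1\times\ldots\times\Pi_a)\times\mathbb T^b\ \big|\ \alpha_j(x)=\epsilon(t_j)\text{ for all }j\big\}.
\]
This subgroup is torsion-free, has index $2^b$ and surjects onto each $\Pi_i$. The corresponding quotient of the polydisc is unmixed. It has $|\chi|=k$, since $\Theta([0;2^6])/2=1/2$.

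We claim that the projections $\Gamma_\alpha\to\Pi_i$ can be recovered from the abstract group. Nontrivial elements of $\Pi_i$ have cyclic centralizers. In particular, two nonabelian subgroups of $\Pi_i$ never commute. It follows that an element $\gamma\neq1$ of $\Gamma_\alpha$ has only one nontrivial coordinate if and only if its centralizer contains $n-1$ pairwise commuting nonabelian subgroups. So the union of the groups $\Gamma_\alpha\cap\Pi_i$ is intrinsic. These groups are the maximal subgroups contained in the union, and the centralizer of $\Gamma_\alpha\cap\Pi_i$ is the kernel of the $i$-th projection. This proves the claim.

An isomorphism $\Gamma_\alpha\to\Gamma_\beta$ is therefore induced by a permutation of the $\Pi_i$ together with isomorphisms between them. It preserves the set of torsion-free factors and is compatible with $\epsilon$. Thus $\beta$ arises from $\alpha$ by reordering the entries and applying an automorphism of $V$ which permutes the $a$ summands. For given $\alpha$ there are at most $b!\,a!\,2^{16a+(2k+2)^2}$ such $\beta$. The number of tuples is at least $(2^{4a}-1)^b$, and $4ab\geq n^2-1$.
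\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{upper} and \ref{large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
i) The lower bound is Proposition \ref{many}. By Proposition \ref{upper} the actions $(C_i,H_i)$ have finitely many oriented topological types, say $t$, and $|H_i|\leq R$, where $t$ and $R$ depend only on $k$. Actions of one topological type form a connected family, parametrized by a Teichm\"uller space. So the deformation type of $X$ is determined by the $n$ topological types and the subgroup $G\leq H_1\times\ldots\times H_n$. A group of order $N$ has at most $N^{\log_2N}$ subgroups. Hence $f_k(n)\leq t^n\,2^{(n\log_2R)^2}$.

ii) Galois covers of $\mathbb P^1$ of bounded degree branched over $0,1,\infty$ are finite in number. They and their deck transformations are defined over a common number field, and so are all the quotients in question.

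iii) Here $u=1$. By Lemma \ref{curve} and Table \ref{tab}, each $d_j$ divides $5040=2^4\cdot3^2\cdot5\cdot7$. By Remark \ref{fixeddim}, each $|H_i|$ divides $d_1\cdots d_n$.
\end{proof}

\section{Factors of Higher Dimension}\label{higher}

We first extend Theorem \ref{main} to factors of bounded dimension whose volume is controlled by their holomorphic Euler characteristic. Then we bound the dimension of the irreducible locally symmetric factors.

\begin{definition}
A projective manifold $S$ of dimension $s$ is \textit{$(m,c)$-admissible} if $K_S$ is ample, $1\leq s\leq m$ and $K_S^s\leq c\,|\chi(\OH_S)|$.
\end{definition}

\begin{remark}\label{adm}
Admissibility is preserved by finite \'etale covers and quotients. By Miyaoka's inequality \cite{Miy87} and Riemann--Roch, every manifold of dimension at most three with ample canonical class is $(3,72)$-admissible. By Hirzebruch's proportionality theorem \cite{Hir58}, smooth compact quotients of bounded symmetric domains of dimension at most $m$ are $(m,c)$-admissible, with $c$ depending only on $m$. A product of at most $r$ manifolds which are $(m,c)$-admissible, $c\geq1$, is $(rm,(rm)!\,c^r)$-admissible.
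\end{remark}

\begin{lemma}\label{generators}
Let $S$ be a projective manifold of dimension $s$ with $K_S$ ample, and let $H\leq\Aut(S)$ have all stabilizers of order dividing $d$. Then $H$ is generated by at most $b\,K_S^s/|H|+4$ elements, where $b$ depends only on $s$ and $d$.
\end{lemma}

\begin{proof}
Write $K_S=q^*(K_Y+\Delta)$, where $q\colon S\to Y:=S/H$ is the quotient map and $(Y,\Delta)$ is klt. The stabilizers act trivially on the fibres of $\OH(dK_S)$. So this bundle descends to an ample line bundle $L\equiv d(K_Y+\Delta)$, and $2L-(K_Y+\Delta)$ is ample. By Koll\'ar's effective base point free theorem \cite[Theorem 1.1]{Kol93}, $|tL|$ is free for some $t$ depending only on $s$.

Let $B$ be the intersection of $s-1$ general members of $q^*|tL|$. It is a smooth connected $H$-invariant curve. It contains points with trivial stabilizer, so $H$ acts faithfully on $B$. By adjunction
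\[
2g(B)-2=\big(1+(s-1)td\big)(td)^{s-1}K_S^s .
\]
Now apply Lemma \ref{curve} iv) with $\Theta=(2g(B)-2)/|H|$.
\end{proof}

\begin{theorem}\label{general}
Let $X=(S_1\times\ldots\times S_n)/G$ be a minimal diagonal realization with $(m,c)$-admissible factors, and put $k:=|\chi(\OH_X)|$. Then $|H_i|$ and $K_{S_i}^{\dim S_i}$ are bounded in terms of $m$, $c$ and $k$. In particular, the $S_i$ belong to a finite set of deformation types depending only on $m$, $c$ and $k$.
\end{theorem}

\begin{proof}
Admissibility implies $k\neq0$. Put $v_i:=K_{S_i}^{\dim S_i}/|H_i|$. By Hacon, McKernan and Xu \cite[Theorem 1.1]{HMX13}, there is a constant $h$ depending only on $m$ such that $|\Aut(S_i)|\leq h\,K_{S_i}^{\dim S_i}$. With Lemma \ref{stab} and Proposition \ref{factor} we get
\[
\frac1h\leq v_i\leq c\,\frac{\nu_i}{d_i}\leq\frac{ck}{d_i}.
\]
So $d_i\leq chk$ and $v_i\leq ck$ for every $i$, and also $u\leq k$. Theorem \ref{exponent} bounds the exponent of $H_i$, and Lemmas \ref{stab} and \ref{generators} bound its number of generators. Theorem \ref{burnside} then bounds $|H_i|$, hence also $K_{S_i}^{\dim S_i}=v_i|H_i|$. Canonically polarized manifolds of bounded dimension and volume form a bounded family \cite{KM83}.
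\end{proof}

Let $N$ be a bounded symmetric domain and $\Lambda\leq\Aut(N)$ a cocompact lattice. We put
\[
\chi(\Lambda):=\chi(\OH_{N/\Lambda_0})/[\Lambda:\Lambda_0],
\]
where $\Lambda_0$ is any torsion-free subgroup of finite index. The next lemma is a consequence of \cite{BP89,Dza15}.

\begin{lemma}\label{arithmetic}
Suppose that $N$ has rank at least two, that $\Lambda$ is irreducible and permutes the irreducible factors of $N$ with orbits of length at most $r$, and that $|\chi(\Lambda)|\leq\kappa$. Then $\dim N$ is bounded in terms of $r$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $\Lambda':=\Lambda\cap\Aut(N)^0$. By Margulis' arithmeticity theorem \cite{Mar91}, there are a totally real field $F$ and an absolutely simple adjoint $F$-group $\mathbf G$ such that $\Aut(N)^0=\prod_v\mathbf G(F_v)^0$ and $\Lambda'$ is arithmetic. Here $v$ runs through the noncompact real places. As $\mathbf G$ is adjoint, $\Lambda'$ lies in $\mathbf G(F)$.

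We show that $[\Lambda:\Lambda']\leq6r$. Suppose that $\lambda\in\Lambda$ preserves the factor belonging to a fixed place $v$. Conjugation by $\lambda$ induces an algebraic automorphism of $\mathbf G$ over $F_v$ which preserves the Zariski dense subgroup $\Lambda'\subset\mathbf G(F)$. This automorphism $\varphi_\lambda$ is therefore defined over $F$, and it acts on each factor of $\Aut(N)^0$. It agrees with conjugation by $\lambda$ on $\Lambda'$, hence everywhere by Borel's density theorem. If $\varphi_\lambda$ is inner, then $\lambda\in\Lambda'$, because the elements of $\mathbf G(F_w)$ acting holomorphically are those of the identity component, for each noncompact place $w$ \cite[Proposition 1.7]{Mil05}. The outer automorphism group of $\mathbf G$ has order at most six, which proves the inequality. Thus $|\chi(\Lambda')|\leq6r\kappa$.

Assume that $\mathbf G$ has absolute rank at least two. Let $\widetilde\Lambda$ be the preimage of $\Lambda'$ in $\prod_v\widetilde{\mathbf G}(F_v)$, where $\widetilde{\mathbf G}$ is the simply connected cover of $\mathbf G$. Normalize the Haar measures so that the compact forms have volume one. The covolume of $\widetilde\Lambda$ is then the absolute value of its Euler characteristic in the sense of Wall, divided by the Euler number of the compact dual of $N$ \cite[\S4]{BP89}. By \cite{Hir58} it is at most $|\chi(\Lambda')|$. By \cite[Theorem A]{BP89}, only finitely many pairs $(F,\widetilde{\mathbf G})$ of absolute rank at least two have an arithmetic subgroup with covolume below a given bound. So $\dim N$ is bounded.

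Otherwise $N$ is a polydisc. The estimate in \cite[Lemma 3.1 and proof of Theorem 3.2]{Dza15}, which rests on \cite{CF86}, gives
\[
|\chi(\Lambda')|>0.142\,\exp\big(0.051\,[F:\mathbb Q]-19.08\big),
\]
and $\dim N\leq[F:\mathbb Q]$.
\end{proof}

We also use the theorem of Nadel and Frankel \cite{Nad90,Fra95}: a projective manifold with ample canonical class has a finite \'etale cover $Z'\times Z''$, where $Z'$ is locally symmetric and the universal cover of $Z''$ has a discrete automorphism group.

\begin{proof}[Proof of Theorem \ref{split}]
In case a) set $r:=3$. Give $X$ its K\"ahler--Einstein metric \cite{Aub78,Yau78}. Its universal cover has a de Rham decomposition $\widetilde X=\prod_aM_a$ into irreducible non-flat K\"ahler manifolds, which are permuted by $\Gamma:=\pi_1(X)$.

\begin{step}
\textit{In case a), each orbit of factors has total dimension at most three.}

The restricted holonomy group acts on the holomorphic tangent spaces of the $M_a$ by pairwise non-isomorphic irreducible representations. So each orbit defines a parallel subbundle of $T_X$ with irreducible holonomy. This bundle is Hermite--Einstein, hence stable \cite[Chapter V]{Kob87}, hence indecomposable. By the Krull--Schmidt theorem \cite{Ati56} its rank is at most three.
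\end{step}

\begin{step}
\textit{Construction of a product cover.}

Let $\Gamma^0\leq\Gamma$ be the subgroup preserving every factor. For a set $A$ of factors put $M_A:=\prod_{a\in A}M_a$, and let $p_A$ be the projection from $\Gamma^0$ to the isometry group of $M_A$. Let $\Lambda_A\leq\Gamma^0$ consist of the elements acting trivially on the factors outside $A$. We call a partition of the set of factors \textit{split} if $p_A(\Gamma^0)$ is discrete for each part $A$. In this case the cocompact group $\Gamma^0$ has finite index in the discrete group $\prod_Ap_A(\Gamma^0)$. So $\Lambda_A$ has finite index in $p_A(\Gamma^0)$.

Let $A$ and $B$ be parts of two split partitions. Then $p_{A\cap B}(\Lambda_A)$ is identified with the discrete group $p_B(\Lambda_A)$, and it has finite index in $p_{A\cap B}(\Gamma^0)$. Thus the common refinement is split. Hence there is a unique finest split partition, and it is $\Gamma$-invariant. From now on $A$ denotes one of its parts. The group $\prod_A\Lambda_A$ is normal of finite index in $\Gamma$. With $Z_A:=M_A/\Lambda_A$ we obtain a finite \'etale Galois cover $\prod_AZ_A\to X$, with group $G$, say.

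Apply the theorem of Nadel and Frankel to $Z_A$. The K\"ahler--Einstein metric of $Z'\times Z''$ is a product metric and the partition is finest, so one of $Z',Z''$ is a point. If $Z'$ is a point, then each $M_a$ with $a\in A$ has a discrete automorphism group, so $A$ consists of one factor. If $Z''$ is a point, then $M_A$ is a bounded symmetric domain and $\Lambda_A$ is irreducible. In view of Step 1 and the hypotheses, each $Z_A$ is of one of the following kinds:
\begin{itemize}
\item[i)] a manifold of dimension at most three;
\item[ii)] a ball quotient of dimension at most $r$;
\item[iii)] a quotient of a bounded symmetric domain of rank at least two by an irreducible lattice.
\end{itemize}
In particular $k\neq0$, by Remark \ref{adm}.

Each orbit of $G$ on the set of parts has at most $r$ elements. Let $S_1,\ldots,S_n$ be the products of the $Z_A$ over these orbits. Then $X=(S_1\times\ldots\times S_n)/G$ is a diagonal realization.
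\end{step}

\begin{step}
\textit{The factors have bounded dimension.}

Only kind iii) needs an argument. Let $S_i$ be the product of the $t\leq r$ conjugates of such a $Z_A$. Let $H_A\leq\Aut(Z_A)$ be the group induced by the stabilizer of $A$ in $G$. Then $|H_i|\leq t!\,|H_A|^t$. Proposition \ref{factor}, which does not require minimality, gives
\[
\bigg(\frac{|\chi(\OH_{Z_A})|}{|H_A|}\bigg)^{t}\leq t!\,\frac{|\chi(\OH_{S_i})|}{|H_i|}\leq t!\,k .
\]
The lifts of the elements of $H_A$ to $M_A$ thus form an irreducible lattice $\Lambda$ with $|\chi(\Lambda)|\leq rk$. Its orbits on the factors of $M_A$ are contained in orbits of $\Gamma$, so they have length at most $r$. Lemma \ref{arithmetic} bounds $\dim Z_A$ in terms of $r$ and $k$.
\end{step}

By Remark \ref{adm}, all the $S_i$ are $(m,c)$-admissible, with $m$ and $c$ depending only on $r$ and $k$. This remains true when we pass to a minimal realization by Lemma \ref{minimal}. Theorem \ref{general} completes the proof.
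\end{proof}

\begin{thebibliography}{HMX13}

\bibitem[AB68]{AB68}
M.~F. Atiyah and R.~Bott.
A Lefschetz fixed point formula for elliptic complexes II.
{\em Ann. of Math.}, 88:451--491, 1968.

\bibitem[Ati56]{Ati56}
M.~F. Atiyah.
On the Krull--Schmidt theorem with application to sheaves.
{\em Bull. Soc. Math. France}, 84:307--317, 1956.

\bibitem[Aub78]{Aub78}
T.~Aubin.
\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes.
{\em Bull. Sci. Math.}, 102:63--95, 1978.

\bibitem[BCG08]{BCG08}
I.~Bauer, F.~Catanese, and F.~Grunewald.
The classification of surfaces with $p_g=q=0$ isogenous to a product of curves.
{\em Pure Appl. Math. Q.}, 4:547--586, 2008.

\bibitem[BP89]{BP89}
A.~Borel and G.~Prasad.
Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups.
{\em Publ. Math. IH\'ES}, 69:119--171, 1989. Addendum, 71:173--177, 1990.

\bibitem[Bro74]{Bro74}
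K.~S. Brown.
Euler characteristics of discrete groups and $G$-spaces.
{\em Invent. Math.}, 27:229--264, 1974.

\bibitem[Cat00]{Cat00}
F.~Catanese.
Fibred surfaces, varieties isogenous to a product and related moduli spaces.
{\em Amer. J. Math.}, 122:1--44, 2000.

\bibitem[CF86]{CF86}
T.~Chinburg and E.~Friedman.
The smallest arithmetic hyperbolic three-orbifold.
{\em Invent. Math.}, 86:507--527, 1986.

\bibitem[CP09]{CP09}
G.~Carnovale and F.~Polizzi.
The classification of surfaces with $p_g=q=1$ isogenous to a product of curves.
{\em Adv. Geom.}, 9:233--256, 2009.

\bibitem[DT25]{DT25}
A.~D\v zambi\'c and A.~Thillaisundaram.
Varieties isogenous to a higher product with prescribed numerical invariants.
arXiv:2503.08499.

\bibitem[D\v za15]{Dza15}
A.~D\v zambi\'c.
Varieties of general type with the same Betti numbers as $\mathbb P^1\times\mathbb P^1\times\ldots\times\mathbb P^1$.
{\em Geom. Topol.}, 19, 2015. arXiv:1411.3384.

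\bibitem[EEK82]{EEK82}
A.~L. Edmonds, J.~H. Ewing, and R.~S. Kulkarni.
Torsion free subgroups of Fuchsian groups and tessellations of surfaces.
{\em Invent. Math.}, 69:331--346, 1982.

\bibitem[ELW15]{ELW15}
H.~Esnault, M.~Levine, and O.~Wittenberg.
Index of varieties over Henselian fields and Euler characteristics of coherent sheaves.
{\em J. Algebraic Geom.}, 24:693--718, 2015.

\bibitem[FG16]{FG16}
D.~Frapporti and C.~Glei\ss ner.
On threefolds isogenous to a product of curves.
{\em J. Algebra}, 465, 2016. arXiv:1412.6365.

\bibitem[FGR25]{FGR25}
F.~Fallucca, C.~Gleissner, and N.~Ruhland.
On rigid varieties isogenous to a product of curves.
arXiv:2504.11032.

\bibitem[Fra95]{Fra95}
S.~Frankel.
Locally symmetric and rigid factors for complex manifolds via harmonic maps.
{\em Ann. of Math.}, 141:285--300, 1995.

\bibitem[Gle17]{Gle17}
C.~Gleissner.
Mixed threefolds isogenous to a product.
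arXiv:1703.02316.

\bibitem[Hau19]{Hau19}
O.~Haution.
Fixed point theorems involving numerical invariants.
{\em Compos. Math.}, 155:260--288, 2019.

\bibitem[HH56]{HH56}
P.~Hall and G.~Higman.
On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem.
{\em Proc. London Math. Soc.}, 6:1--42, 1956.

\bibitem[Hir58]{Hir58}
F.~Hirzebruch.
Automorphe Formen und der Satz von Riemann--Roch.
In {\em Symposium internacional de topolog\'ia algebraica}, pages 129--144. Mexico City, 1958.

\bibitem[HMX13]{HMX13}
C.~D. Hacon, J.~McKernan, and C.~Xu.
On the birational automorphisms of varieties of general type.
{\em Ann. of Math.}, 177:1077--1111, 2013.

\bibitem[KM83]{KM83}
J.~Koll\'ar and T.~Matsusaka.
Riemann--Roch type inequalities.
{\em Amer. J. Math.}, 105:229--252, 1983.

\bibitem[Kob87]{Kob87}
S.~Kobayashi.
{\em Differential geometry of complex vector bundles}.
Princeton University Press, 1987.

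\bibitem[Kol93]{Kol93}
J.~Koll\'ar.
Effective base point freeness.
{\em Math. Ann.}, 296:595--605, 1993.

\bibitem[Mar91]{Mar91}
G.~A. Margulis.
{\em Discrete subgroups of semisimple Lie groups}.
Springer, 1991.

\bibitem[Mil05]{Mil05}
J.~S. Milne.
Introduction to Shimura varieties.
In {\em Harmonic analysis, the trace formula, and Shimura varieties}, pages 265--378. Amer. Math. Soc., 2005.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka.
The Chern classes and Kodaira dimension of a minimal variety.
{\em Adv. Stud. Pure Math.}, 10:449--476, 1987.

\bibitem[Nad90]{Nad90}
A.~M. Nadel.
Semisimplicity of the group of biholomorphisms of the universal covering of a compact complex manifold with ample canonical bundle.
{\em Ann. of Math.}, 132:193--211, 1990.

\bibitem[Pen11]{Pen11}
M.~Penegini.
The classification of isotrivially fibred surfaces with $p_g=q=2$.
{\em Collect. Math.}, 62:239--274, 2011.

\bibitem[Yau78]{Yau78}
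S.-T. Yau.
On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I.
{\em Comm. Pure Appl. Math.}, 31:339--411, 1978.

\bibitem[Zel90]{Zel90}
E.~I. Zelmanov.
Solution of the restricted Burnside problem for groups of odd exponent.
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 54:42--59, 1990.

\bibitem[Zel91]{Zel91}
E.~I. Zelmanov.
Solution of the restricted Burnside problem for $2$-groups.
{\em Mat. Sb.}, 182:568--592, 1991.

\end{thebibliography}

\end{document}
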